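# One convex test function for the strong local alignment limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang and Vasseur proved that weak solutions of a Vlasov equation with strong local alignment converge to a classical solution of the damped pressureless Euler system. We prove their theorem by inserting one explicit test function into the kinetic equation. It is an invariant of free transport, made convex in the velocity by adding the modulated kinetic energy. The resulting inequality controls the density and the velocity together, so no stability estimate for the continuity equation, compactness argument or dissipation estimate is needed. The proof uses no bound on the total mass, and it gives the optimal rate $\sqrt\varepsilon$ for the density against $C_c^2$ test functions.

## 1. The theorem

Fix $d\ge1$ and $\lambda\ge0$. We write $\int$ for integration over $x\in\mathbb R^d$, unless another variable is shown, and $\iint$ for integration over $(x,v)\in\mathbb R^{2d}$. Matrices carry the operator norm.

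**The kinetic equation.** For $\varepsilon>0$ consider
$$
\partial_t f^\varepsilon+v\cdot\nabla_xf^\varepsilon-\lambda\nabla_v\cdot(vf^\varepsilon)+\frac1\varepsilon\nabla_v\cdot\big((u^\varepsilon-v)f^\varepsilon\big)=0,
$$
where $\rho^\varepsilon=\int f^\varepsilon\,dv$ and $\rho^\varepsilon u^\varepsilon=\int vf^\varepsilon\,dv$. The initial datum satisfies $0\le f_0^\varepsilon\in L^1\cap L^\infty$ and $|v|^2f_0^\varepsilon\in L^1$. Let
$$
\mathcal T=\partial_t+v\cdot\nabla_x-\lambda v\cdot\nabla_v
$$
be the operator of damped free transport.

As in [KV], a *weak solution* is a function $f^\varepsilon\ge0$ such that, on every bounded time interval, $f^\varepsilon\in C_tL^1\cap L^\infty$ and $|v|^2f^\varepsilon\in L^\infty_tL^1$, and such that
$$
\int_0^\infty\!\!\iint\Big(\mathcal T\psi+\frac1\varepsilon(u^\varepsilon-v)\cdot\nabla_v\psi\Big)f^\varepsilon\,dt+\iint\psi(0)f_0^\varepsilon=0 \tag{1}
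$$
for all $\psi\in C_c^\infty([0,\infty)\times\mathbb R^{2d})$. Jensen's inequality gives
$$
\rho^\varepsilon|u^\varepsilon-a|^2\le\int|v-a|^2f^\varepsilon\,dv\qquad(a\in\mathbb R^d). \tag{2}
$$

**The limit system.** Let $m>d/2+1$. Let $(\rho,u)$ be a solution of
$$
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad \partial_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\lambda\rho u
$$
in $C([0,T_*];H^m\times H^{m+1})\cap C^1([0,T_*];H^{m-1}\times H^m)$, with initial data $(\rho_0,u_0)$ and $\rho_0>0$.

By Sobolev embedding, $\rho$ and $u$ are $C^1$ and are bounded together with their first derivatives. The density stays positive, since $\dot\rho=-\rho\,\nabla\cdot u$ along trajectories of $u$. So the momentum equation can be written as
$$
\partial_tu+(u\cdot\nabla)u=-\lambda u. \tag{3}
$$

The value of $u^\varepsilon$ on $\{\rho^\varepsilon=0\}$ plays no role, and we set $u^\varepsilon=u$ there. The initial error is
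$$
\delta=\delta_\varepsilon=\Big|\iint|v|^2f_0^\varepsilon-\int\rho_0|u_0|^2\Big|+\|\rho_0^\varepsilon-\rho_0\|_{L^\infty}+\|u_0^\varepsilon-u_0\|_{L^\infty}.
$$
Hypotheses (A1)–(A3) of [KV] say that $\delta_\varepsilon=O(\sqrt\varepsilon)$. (The domain $\mathbb T^d$ in (A1) of the arXiv version is a misprint for $\mathbb R^d$.)

**Theorem A (Kang–Vasseur [KV, Theorem 2.1]).** *Suppose that $\delta_\varepsilon=O(\sqrt\varepsilon)$ and that $f^\varepsilon$ satisfies the kinetic entropy inequality. Then*
$$
\int\rho^\varepsilon|u^\varepsilon-u|^2(t)\le C\sqrt\varepsilon\qquad(0\le t\le T_*).
$$
*Moreover, weakly as Radon measures on $[0,T_*]\times\mathbb R^d$,*
$$
\rho^\varepsilon\rightharpoonup\rho,\qquad \rho^\varepsilon u^\varepsilon\rightharpoonup\rho u,\qquad \rho^\varepsilon u^\varepsilon\otimes u^\varepsilon\rightharpoonup\rho u\otimes u,
$$
$$
\int|v|^2f^\varepsilon\,dv\rightharpoonup\rho|u|^2,\qquad \int g(v)f^\varepsilon\,dv\rightharpoonup\rho\,g(u),
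$$
*for every $g\in C^1(\mathbb R^d)$ with bounded gradient.*

We prove the following stronger statement. It does not assume the entropy inequality, and its constants do not depend on $\varepsilon$ or $f^\varepsilon$.

**Theorem B.** *Let $f^\varepsilon$ be any weak solution, and put $H(t)=\iint|v-u(t,x)|^2f^\varepsilon(t)$.*

**(a)** *For $0\le t\le T_*$,*
$$
\int\rho^\varepsilon|u^\varepsilon-u|^2(t)\le H(t)\le C\delta .
$$

**(b)** *If $\delta\le1$, $0\le t\le T_*$, and $\phi\in C^2(\mathbb R^d)$ vanishes outside the ball $B_R$, then*
$$
\Big|\int\phi\,\big(\rho^\varepsilon(t)-\rho(t)\big)\Big|\le C_R\|\phi\|_{C^2}\,\delta .
$$

**(c)** *Let $\Phi(t,x,v)$ be continuous on $[0,T_*]\times\mathbb R^{2d}$, vanish for $x\notin B_R$, and satisfy $|\Phi|\le C(1+|v|^2)$. If $\delta_\varepsilon\to0$, then both*
$$
\iint\Phi(t,x,v)f^\varepsilon(t)\qquad\text{and}\qquad\int\Phi(t,x,u^\varepsilon)\rho^\varepsilon(t)
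$$
*converge to $\int\Phi(t,x,u)\rho(t)$, uniformly for $t\in[0,T_*]$.*

**Theorem B implies Theorem A.** The estimate is (a). For the limits, take $\varphi\in C_c([0,T_*]\times\mathbb R^d)$. Use $\Phi=\varphi,\ \varphi v_i,\ \varphi v_iv_j$ in the second integral of (c), and $\Phi=\varphi|v|^2,\ \varphi g(v)$ in the first. Then integrate in time.

## 2. Earlier proofs, and what is new

The main obstacle in this limit is that the relative entropy $\frac12\rho^\varepsilon|u^\varepsilon-u|^2$ does not control $\rho^\varepsilon-\rho$. The earlier proofs known to us therefore contain two dynamical arguments, one for the velocity and one for the density.

- Kang and Vasseur [KV] use the relative entropy identity for systems of balance laws. They bound the kinetic stress by the entropy dissipation and apply Gronwall's lemma. They then extract a weak limit of $\rho^\varepsilon$ and identify it by solving a dual transport equation.
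- Figalli and Kang [FK] include a Cucker–Smale force on the torus. They control the Wasserstein distance $W_2(\rho^\varepsilon,\rho)$ by the relative entropy, using the superposition principle for continuity equations. An inequality of this type also controls the density in the recent weak–strong stability theorem of [GRSW].
- Carrillo, Choi and Jung [CCJ] allow damping, nonlocal forces and the whole space. For well-prepared probability densities they prove $\int\rho^\varepsilon|u^\varepsilon-u|^2+d_{BL}(\rho^\varepsilon,\rho)^2\le C\sqrt\varepsilon$. The bounded Lipschitz distance $d_{BL}$ is estimated by a separate transport lemma.
- The velocity estimate is shortest when one works directly with the modulated kinetic energy $H$, in the manner of Brenier [B]. Carrillo and Choi [CC] do this for particle systems, again with a separate estimate for $d_{BL}$. See also Shvydkoy [S, Section 9], who proves $W_2$ convergence in phase space for a mollified local alignment.

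The shortest proof we can assemble from these works has a Gronwall estimate for $H$, then a stability estimate for the continuity equation, and then the passage to the moments. The last two parts use a bound on the total mass.

**The new step removes the second dynamical argument.** Alignment decreases every observable that is convex in $v$. The observable $\phi(x)$, transported backwards by the free flow, is not convex in $v$. It becomes convex when a multiple of $|v-u|^2$ is added. Testing with this sum gives inequality (5) below, which estimates the density and the velocity at once. The rest of the proof is elementary and makes no further use of the kinetic equation.

This also gives two improvements.

1. No mass bound is needed. The proof in [KV] uses $\sup_\varepsilon\|\rho_0^\varepsilon\|_{L^1}<\infty$, which does not follow from the stated hypotheses (Section 4). We prove the theorem under those hypotheses alone.
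2. The density error in (b) is linear in $\delta$, hence $O(\sqrt\varepsilon)$. There is no rate for the density in [KV]. The rate in [CCJ] is $\varepsilon^{1/4}$, for the larger class of bounded Lipschitz test functions.

The separate ingredients are classical. The functional $H$ is credited above. Monotone convex functionals on phase space are known for dissipative kinetic models, for example in [ACI]. Step 4 is Korovkin's argument [K]. Our contribution is the combined test function and the proof it gives. It uses the explicit free flow, and we make no claim about the nonlocal forces treated in the papers above.

## 3. Proof of Theorem B

**Lemma.** *Let $\psi\in C^1([0,t]\times\mathbb R^{2d})$ satisfy $|\psi|+|\mathcal T\psi|+|\nabla_v\psi|^2\le C(1+|v|^2)$. If $\psi$ is convex in $v$ and $\mathcal T\psi\le0$, then*
$$
\iint\psi(t)f^\varepsilon(t)\le\iint\psi(0)f_0^\varepsilon .
$$

*Proof.* We first check that
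$$
\iint\psi(t)f^\varepsilon(t)-\iint\psi(0)f_0^\varepsilon=\int_0^t\!\!\iint\Big(\mathcal T\psi+\frac1\varepsilon(u^\varepsilon-v)\cdot\nabla_v\psi\Big)f^\varepsilon\,ds. \tag{4}
$$
For compactly supported $C^1$ functions, this follows from (1) by mollification and a cutoff in time, because $f^\varepsilon\in C_tL^1$.

Apply it to $\chi_n\psi$, where $\chi_n=\chi(x/n,v/n)$ and $\chi\in C_c^\infty$ equals $1$ near the origin. The functions $\mathcal T\chi_n$ and $(1+|v|)\nabla_v\chi_n$ are bounded uniformly in $n$ and tend to zero pointwise. All integrands are therefore dominated by $C_\varepsilon(1+|v|^2+|u^\varepsilon|^2)f^\varepsilon$. This is integrable by (2) and the second moment bound, which holds at every time by Fatou's lemma. Dominated convergence gives (4).

Now $\int(u^\varepsilon-v)f^\varepsilon\,dv=0$, and the gradient of a convex function is monotone. Hence, for almost every $(s,x)$,
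$$
\int(u^\varepsilon-v)\cdot\nabla_v\psi(v)\,f^\varepsilon\,dv=-\int(v-u^\varepsilon)\cdot\big(\nabla_v\psi(v)-\nabla_v\psi(u^\varepsilon)\big)f^\varepsilon\,dv\le0 .
$$
So the right side of (4) is nonpositive. $\square$

### Step 1. The test function

Let $L=\sup_{t,x}|\nabla u|$ and $\theta(r)=\int_0^re^{-\lambda\sigma}d\sigma$. Then $\theta'+\lambda\theta=1$ and $0\le\theta(r)\le r$ for $r\ge0$.

Fix $t\in[0,T_*]$ and $\phi\in C_c^2(\mathbb R^d)$ with $T_*^2\|D^2\phi\|_\infty\le2$. For $0\le s\le t$ put
$$
\psi(s,x,v)=\pm\phi\big(x+\theta(t-s)v\big)+e^{2L(t-s)}|w|^2,\qquad w=v-u(s,x).
$$
This function is convex in $v$, because $D_v^2\psi\ge(2-T_*^2\|D^2\phi\|_\infty)I\ge0$. With $s$ as the time variable, the identity for $\theta$ and equation (3) give
$$
\mathcal T\big(x+\theta(t-s)v\big)=(-\theta'+1-\lambda\theta)v=0,\qquad \mathcal Tw=-\lambda w-(w\cdot\nabla)u .
$$
Thus $\mathcal T|w|^2\le2L|w|^2$, and so $\mathcal T\psi\le0$. The growth condition holds because $u$ and $\nabla u$ are bounded. The Lemma, applied with both signs, gives
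$$
\boxed{\;\Big|\int\phi\,\rho^\varepsilon(t)-\iint\phi\big(x+\theta(t)v\big)f_0^\varepsilon\Big|+H(t)\le e^{2Lt}H(0).\;} \tag{5}
$$

### Step 2. Proof of (a)

By (2), and by (5) with $\phi=0$, it suffices to show that $H(0)\le C\delta$.

Put $h=|u_0^\varepsilon-u_0|\le\delta$. Integrating the identity $|v-u_0|^2=|v|^2-|u_0|^2-2u_0\cdot(v-u_0)$ against $f_0^\varepsilon$ gives
$$
H(0)\le\delta+\delta\|u_0\|_{L^2}^2+\int2\rho_0^\varepsilon|u_0|h .
$$
Let $q=(\rho_0^\varepsilon-\rho_0)_+$. Then $\rho_0^\varepsilon\le\rho_0+q$ and $q\le\min(\delta,\rho_0^\varepsilon)$, so
$$
2\rho_0^\varepsilon|u_0|h\le2\rho_0|u_0|h+q\Big(2|u_0|^2+\frac{h^2}2\Big)\le2\delta\big(\rho_0|u_0|+|u_0|^2\big)+\frac12\rho_0^\varepsilon h^2 .
$$
Both $\rho_0$ and $u_0$ belong to $L^2$, and $\int\rho_0^\varepsilon h^2\le H(0)$ by (2). Hence $H(0)\le C\delta+\frac12H(0)$. Since $H(0)$ is finite, (a) follows.

### Step 3. Proof of (b)

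By homogeneity we may assume that $\|\phi\|_{C^2}\le2/T_*^2$. Put $X(x)=x+\theta(t)u_0(x)$. In (5), expand $\phi(x+\theta(t)v)$ to first order about $v=u_0(x)$. The remainder is at most $|v-u_0|^2$, so
$$
\begin{aligned}
\int\phi\,\rho^\varepsilon(t)&=\int\Big[\phi(X)+\theta(t)\nabla\phi(X)\cdot(u_0^\varepsilon-u_0)\Big]\rho_0^\varepsilon+O\big(H(0)\big)\\
&=\int\phi(X)\rho_0+O(\delta).
\end{aligned}
$$
The second equality uses (a), the definition of $\delta$, and the bound $\rho_0^\varepsilon\le\|\rho_0\|_\infty+1$. The bracket vanishes for $|x|>R+T_*\|u_0\|_\infty$, so the integration is over a fixed ball.

It remains to check the familiar formula $\int\phi(X)\rho_0=\int\phi\,\rho(t)$. The function $G(s,x)=\phi\big(x+\theta(t-s)u(s,x)\big)$ is $C^1$ and has compact support. By (3) and $\theta'+\lambda\theta=1$, it satisfies $\partial_sG+u\cdot\nabla G=0$. Therefore $\partial_s(\rho G)+\nabla\cdot(\rho Gu)=0$. Integrating over $[0,t]\times\mathbb R^d$ gives the formula and proves (b).

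### Step 4. Proof of (c)

Put $\bar\Phi(t,x)=\Phi(t,x,u(t,x))$. Fix $0\le\zeta\in C_c^2(\mathbb R^d)$ with $\zeta=1$ on $B_{R+1}$, and let $\eta>0$. Mollifying $\bar\Phi$ in $x$ at a small fixed scale gives functions $\phi_t$ with $|\bar\Phi-\phi_t|\le\eta\zeta$. They are supported in $B_{R+1}$ and bounded in $C^2$ uniformly in $t$.

By uniform continuity on compact sets, there is $r>0$ such that $|\Phi-\bar\Phi|\le\eta\zeta$ whenever $|v-u|\le r$. For $|v-u|>r$, the growth assumption gives $|\Phi-\bar\Phi|\le M|v-u|^2$ for some $M=M(r)$. Thus, for all $(t,x,v)$,
$$
|\Phi(t,x,v)-\phi_t(x)|\le2\eta\,\zeta(x)+M|v-u(t,x)|^2 .
$$

Let $I^\varepsilon(t)$ be either integral in (c). For the first, integrate this inequality against $f^\varepsilon(t)$. For the second, set $v=u^\varepsilon$, integrate against $\rho^\varepsilon(t)$ and use (2). In both cases,
$$
\Big|I^\varepsilon(t)-\int\bar\Phi\rho(t)\Big|\le\Big|\int\phi_t(\rho^\varepsilon-\rho)(t)\Big|+\eta\int\zeta\,(2\rho^\varepsilon+\rho)(t)+MH(t).
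$$
For $\delta_\varepsilon\le1$, apply (a) to $H$, and apply (b) to $\phi_t$ and to $\zeta$. The right side is then at most $C_\eta\delta_\varepsilon+C\eta$, where neither constant depends on $t$ and $C$ does not depend on $\eta$. Let $\varepsilon\to0$ and then $\eta\to0$.

This proves Theorem B, and hence Theorem A. $\blacksquare$

## 4. Two remarks

**The mass can be unbounded, and the rate in (b) is optimal.** Take $u_0=0$ and $\rho_0=(1+|x|^2)^{-d/2}$. This is a stationary solution, and $\rho_0$ lies in every $H^m$ but not in $L^1$. Let
$$
f_0^\varepsilon(x,v)=\rho_0(x)\,e^{-\sqrt\varepsilon|x|}\,\gamma_\varepsilon(v).
$$
Here $\gamma_\varepsilon$ is the uniform probability density on a ball centred at $0$, with radius chosen so that $\iint|v|^2f_0^\varepsilon=\sqrt\varepsilon$.

Then $u_0^\varepsilon=0$ and $0\le\rho_0-\rho_0^\varepsilon\le\sqrt\varepsilon\,|x|\rho_0\le\sqrt\varepsilon$, so $\delta_\varepsilon\le2\sqrt\varepsilon$. However, $\|\rho_0^\varepsilon\|_{L^1}\to\infty$. Also $H(0)=\sqrt\varepsilon$, and for every nonzero $\phi\ge0$ in $C_c^2$,
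$$
\varepsilon^{-1/2}\int\phi\,(\rho_0-\rho_0^\varepsilon)\longrightarrow\int|x|\,\phi\,\rho_0>0 .
$$
So under the hypotheses of Theorem A, the order $\sqrt\varepsilon$ cannot be improved for $\sup_tH(t)$ or in (b).

**Test functions vanishing at infinity.** Weak convergence of Radon measures is understood against compactly supported functions, as in the proof in [KV]. If the initial masses are bounded, the Lemma with $\psi=1+|v|^2$, together with (2), bounds the total variations of all the measures in Theorem A. By density, the five limits then hold against every function in $C_0([0,T_*]\times\mathbb R^d)$.

## References

[ACI] M. Agueh, G. Carlier and R. Illner, *Remarks on a class of kinetic models of granular media: asymptotics and entropy bounds*, Kinet. Relat. Models 8 (2015).

[B] Y. Brenier, *Convergence of the Vlasov–Poisson system to the incompressible Euler equations*, Comm. Partial Differential Equations 25 (2000).

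[CC] J. A. Carrillo and Y.-P. Choi, *Mean-field limits: from particle descriptions to macroscopic equations*, Arch. Ration. Mech. Anal. 241 (2021); arXiv:2007.16025.

[CCJ] J. A. Carrillo, Y.-P. Choi and J. Jung, *Quantifying the hydrodynamic limit of Vlasov-type equations with alignment and nonlocal forces*, Math. Models Methods Appl. Sci. 31 (2021); arXiv:2007.04613.

[FK] A. Figalli and M.-J. Kang, *A rigorous derivation from the kinetic Cucker–Smale model to the pressureless Euler system with nonlocal alignment*, Anal. PDE 12 (2019); arXiv:1702.08087.

[GRSW] P. Gwiazda, D. N. Reynolds, A. Świerczewska-Gwiazda and J. Woźnicki, *Weak-strong stability and uniqueness of measure-valued solutions to (nonlocal) pressureless Euler-type systems*, arXiv:2611.34227 (2026).

[K] P. P. Korovkin, *Linear Operators and Approximation Theory*, Hindustan Publishing, Delhi, 1960.

[KV] M.-J. Kang and A. F. Vasseur, *Asymptotic analysis of Vlasov-type equations under strong local alignment regime*, Math. Models Methods Appl. Sci. 25 (2015); arXiv:1412.3119.

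[S] R. Shvydkoy, *Environmental averaging*, EMS Surv. Math. Sci. 11 (2024); arXiv:2211.00117.
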